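\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ein}{\mathbf{Ein}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
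\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\grad}{grad}

\title[Rank $1$ conformal actions in optimal index]{Conformal actions of $\Sp(1,k)$ and $F_4^{-20}$ in optimal index: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pecastaing proved that a compact pseudo-Riemannian manifold with a conformal action of $\Sp(1,k)$ has index at least $3$, that it is conformally flat in case of equality, and that for $F_4^{-20}$ the index is at least $9$. We give short proofs of these results, which use neither Cartan geometry, nor linearization, nor a classification of stabilizers. The method also shows that the metric is conformally flat when $F_4^{-20}$ acts in index $9$, a case which his article left open.
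\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a non-compact simple Lie group $G$ acting conformally on a compact pseudo-Riemannian manifold $(M,g)$ of signature $(p,q)$, where $p+q\geq 3$. The structure of $G$ forces the \textit{index} $\min(p,q)$ to be large enough, and one expects the geometry to be determined when the index is as small as $G$ allows. For instance, the real-rank of $G$ is at most $\min(p,q)+1$ by a theorem of Zimmer \cite{zimmer87}. The case of equality was described by Bader--Nevo \cite{bader_nevo} and Frances--Zeghib \cite{frances_zeghib}: the manifold is then modeled on the Einstein Universe $\Ein^{p,q}$, the space of isotropic lines of $\R^{p+1,q+1}$.

\medskip

In real-rank $1$, Zimmer's inequality says nothing, and the optimal index was found by Pecastaing \cite{pecastaing}. It is $0$ for $\SO(1,k)$ and $1$ for $\SU(1,k)$, $k\geq 2$. His main results concern the remaining groups, $\Sp(1,k)$ and $F_4^{-20}$. More recently, Belraouti, Deffaf and Zeghib \cite{bdz} obtained conformal flatness in any signature for essential actions of semi-simple groups, but under a transitivity assumption which is not made here. The purpose of this article is to give a simpler proof of the main results of \cite{pecastaing}.

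\subsection{Main results}

Manifolds and groups are connected, and actions are non-trivial. The first statement is Theorem 1 of \cite{pecastaing}.

\begin{theorem}[Pecastaing]
\label{thm:symplectic}
Suppose that a Lie group with Lie algebra $\mathfrak{sp}(1,k)$, $k\geq 2$, acts conformally on a compact pseudo-Riemannian manifold $(M,g)$ of signature $(p,q)$, $p+q\geq 3$. Then:
\begin{itemize}
\item the index $\min(p,q)$ is at least $3$;
\item when it equals $3$, we have $p+q\geq 4k+2$ and $g$ is conformally flat.
\end{itemize}
\end{theorem}

The first point of the next statement is Theorem 2 of \cite{pecastaing}. The second point is left open there, and we have not found it in the literature.

\begin{theorem}
\label{thm:exceptional}
Suppose that $F_4^{-20}$ acts conformally on a compact pseudo-Riemannian manifold $(M,g)$ of signature $(p,q)$, $p+q\geq 3$. Then:
\begin{itemize}
\item the index $\min(p,q)$ is at least $9$;
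\item when it equals $9$, the metric $g$ is conformally flat.
\end{itemize}
\end{theorem}

The bounds are attained on $\Ein^{3,4k-1}$ and $\Ein^{9,15}$ respectively. We refer to \cite{pecastaing} for these examples, and for the applications to Lorentzian and CR geometry, which we do not revisit.

\subsection{Relations with earlier work}

We begin as \cite{bader_nevo} and \cite{pecastaing} do, at a point $x$ where the stabilizer and the conformal class of the orbit are invariant under a maximal triangular subgroup of $G$. We find this point by the real version of Borel's fixed point argument; compare with the homogeneous case in \cite{bdrz,bdz}. From \cite{pecastaing} we also take the exclusion of fixed points, the orthogonality relations between root-spaces, the proof that the triangular subgroup fixes $x$ in index $3$, and the idea of moving an isotropic subspace by a unipotent element of the stabilizer. Playing contraction rates against the Weyl tensor $W$ is a method of Frances \cite{frances_causal,frances_degenerescence}. The simplifications are the following three.

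\begin{enumerate}
\item In \cite{pecastaing}, a flow is linearized near $x$ by means of the Cartan connection and a criterion of \cite{frances_local}. It is then shown that $W$ vanishes on the orbit of $x$, and afterwards on a neighborhood, through a study of invariant distributions. We choose $x$ \textit{in the support of} $W$ and consider the limits at $x$ of $W/|W|$. An invariant cone argument, of the kind that is standard in hyperbolic dynamics, reduces everything to linear algebra in the single space $T_xM$.

\item The stabilizer of $x$ is computed in \cite{pecastaing} from bracket identities and lists of large subalgebras of compact Lie algebras. We replace this with the remark that it lies in a parabolic subalgebra, which follows from the symmetry of the weights of $\mathfrak{sl}(2,\R)$.

\item For $F_4^{-20}$, the indices $7$ and $8$ are excluded in \cite{pecastaing} by a case analysis involving the subalgebras of $\so(7)$, further flatness arguments and the representations of $\f_4$. We show that only one configuration can occur, and that in this configuration a null orbit has timelike acceleration. This provides the ninth isotropic direction.
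\end{enumerate}

Besides the root-space data recalled in Section \ref{ss:roots} and basic Lie theory and differential geometry, we only use the Weyl--Schouten theorem: the $(3,1)$-Weyl tensor is conformally invariant, and in dimension at least $4$ it vanishes identically if and only if the metric is conformally flat.

\subsection{Organization of the article}

Section \ref{s:background} produces the point $x$ and lists its properties. Section \ref{s:flatness} contains the lemma on the Weyl tensor and the proof of Theorem \ref{thm:symplectic}. Theorem \ref{thm:exceptional} is proved in Section \ref{s:f4}.

\subsection*{Conventions and notations}

From now on, $G$ has Lie algebra $\g=\mathfrak{sp}(1,k)$, $k\geq2$, or $\g=\f_4^{-20}$, and acts on $(M,g)$ as in the theorems. We view $A\in\g$ as the vector field $A_x=\frac{\dd}{\dd t}\big|_{t=0}e^{-tA}.x$. This identification respects brackets, and $\gamma_*A=\Ad(\gamma)A$ for $\gamma\in G$. For $x\in M$ and $V\subset\g$, we set
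\[
V(x)=\{A_x \mid A\in V\},\qquad \h_x=\{A\in\g\mid A_x=0\},\qquad b_x(A,A')=g_x(A_x,A'_x).
\]

A subspace $D\subset T_xM$ is \textit{isotropic} if $D\subset D^\perp$. The space $D^\perp/D$ is then non-degenerate of index $\min(p,q)-\dim D$. In particular, if $\dim D=\min(p,q)$, every isotropic vector of $D^\perp$ belongs to $D$.

\section{Background and first observations}
\label{s:background}

\subsection{Restricted root-spaces}
\label{ss:roots}

We recall some classical facts (see \cite{knapp}, Chapter VI, and the summary in \cite{pecastaing}). There is $H\in\g$ such that
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad \ad(H)|_{\g_i}=i\cdot\mathrm{id}.
\]
We have $\g_0=\R H\oplus\m$, an orthogonal sum for the Killing form $B$. A Cartan involution $\theta$ sends $H$ to $-H$ and is the identity on $\m$, and $\langle A,A'\rangle=-B(A,\theta A')$ is an $\m$-invariant Euclidean product on $\g$. Moreover:
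\begin{itemize}
\item for $\mathfrak{sp}(1,k)$, $\dim\g_{\pm1}=4k-4$ and $\dim\g_{\pm2}=3$;
\item for $\f_4^{-20}$, $\dim\g_{\pm1}=8$ and $\dim\g_{\pm2}=7$, and $\m\simeq\so(7)$ acts irreducibly on each of these four spaces.
\end{itemize}

If $Y\in\g_{-i}$ is non-zero and $i>0$, then $[Y,\theta Y]$ is a positive multiple of $H$, because it lies in $\g_0$, changes sign under $\theta$, and satisfies $B([Y,\theta Y],H)=i\langle Y,Y\rangle$. So $Y,H,\theta Y$ span a copy of $\mathfrak{sl}(2,\R)$. By the representation theory of this algebra, for non-zero $X\in\g_1$ and $Z\in\g_{-2}$, the maps $\ad(X)^4:\g_{-2}\to\g_2$ and $\ad(Z):\g_1\to\g_{-1}$ are bijective. In particular,
\begin{equation}
\label{eq:sl2}
[X,[X,Z]]\neq0\qquad\text{and}\qquad[\g_1,Z]=\g_{-1}.
\end{equation}

We set $\p=\g_0\oplus\g_1\oplus\g_2$ and $\s=\R H\oplus\g_1\oplus\g_2$, and we let $S<G$ be the connected subgroup with Lie algebra $\s$.

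\subsection{Finding special points}

Let us call $x\in M$ \textit{special} if $\Ad(S)$ preserves both $\h_x$ and $\R b_x\subset\Sym^2\g^*$.

\begin{proposition}
\label{prop:special}
Every non-empty closed $G$-invariant subset $\Lambda\subset M$ contains a special point.
\end{proposition}

\begin{proof}
By compactness we may assume that $\Lambda$ is minimal. The points of $\Lambda$ where $\dim\h_x$ is largest form a closed invariant set, and so do those where $b_x=0$. Hence $\dim\h_x$ is a constant $r$ on $\Lambda$, and $b_x$ is either zero for all $x\in\Lambda$ or for none. So the equivariant map
\[
x\in\Lambda\longmapsto(\wedge^r\h_x,\ \R b_x)\in\mathbb{P}(\wedge^r\g)\times\mathbb{P}(\Sym^2\g^*)
\]
is continuous, the second factor being omitted if $b_x=0$. We need a fixed point of $S$ in its compact image $C$.

Let $A_1,\dots,A_N$ consist of a basis of $\g_2$, then a basis of $\g_1$, then $H$. Each $A_j$ normalizes the subalgebra spanned by its predecessors. It also has real eigenvalues on $\wedge^r\g$ and $\Sym^2\g^*$. Thus $e^{tA_j}v$ is a finite sum of terms $t^me^{\lambda t}v_{m,\lambda}$ with $\lambda$ real, and every orbit of $e^{tA_j}$ in the projective spaces converges to a fixed point as $t\to+\infty$. If the compact set of points of $C$ fixed by the flows of $A_1,\dots,A_{j-1}$ is non-empty, then, being invariant under $e^{tA_j}$, it contains a point fixed by this flow as well. We conclude by induction.
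\end{proof}

Let $x$ be special. Nilpotent elements of $\s$ annihilate $b_x$, that is
\begin{equation}
\label{eq:invariance}
b_x([X,A],A')=-b_x(A,[X,A'])\qquad\text{for } X\in\g_1\oplus\g_2,\ A,A'\in\g.
\end{equation}
Since $H$ acts on $\R b_x$ by a scalar, there is $c\in\R$ such that
\begin{equation}
\label{eq:weight}
b_x(\g_i,\g_j)=0\qquad\text{unless } i+j=-c.
\end{equation}
Taking $A=A'\in\g_{-2}$ and $X=\theta A$ in \eqref{eq:invariance}, we also get
\begin{equation}
\label{eq:H}
b_x(H,\g_{-2})=0.
\end{equation}

\subsection{Stabilizers in optimal index}

We say that the index of $(M,g)$ is \textit{optimal} if no group with Lie algebra $\g$ acts conformally on a compact manifold of dimension at least $3$ and of smaller index. It is enough to prove the lower bounds of the theorems in optimal index. Once this is done, an index realizing the bound is automatically optimal. \textit{We therefore assume in the rest of the article that the index is optimal.}

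\begin{observation}
\label{obs:fixed}
No point of $M$ is fixed by $G$.
\end{observation}

\begin{proof}
As $\g$ is simple, the isotropy representation at a fixed point maps $\g$ into $\so(p,q)$, and is zero or injective. Suppose it is zero. A non-trivial compact connected subgroup of $G$ preserves a Riemannian metric and fixes a frame, so it acts trivially on $M$. This is impossible, since $\g$ is simple and the action is non-trivial. Thus $\g$ embeds into $\so(p,q)$, which forces $p,q\geq1$ and $p+q\geq5$. But then the universal cover of $G$ acts on $\Ein^{p-1,q-1}$, whose index is smaller.
\end{proof}

\begin{lemma}
\label{lem:stabilizer}
If $x$ is special, then $\h_x\subset\p$. In other words, evaluation at $x$ is injective on $\g_{-2}\oplus\g_{-1}$, and
\[
\g(x)=\g_{-2}(x)\oplus\g_{-1}(x)\oplus\p(x).
\]
\end{lemma}

\begin{proof}
The normalizer $\mathfrak{l}$ of $\h_x$ contains $\h_x$ and $\s$. As $H\in\mathfrak{l}$, it is the sum of the spaces $\mathfrak{l}\cap\g_i$. If $\h_x\not\subset\p$, then $\mathfrak{l}$ contains a non-zero $Y$ in $\g_{-1}$ or $\g_{-2}$, hence the copy of $\mathfrak{sl}(2,\R)$ spanned by $Y,H,\theta Y$. The eigenvalues $i$ and $-i$ of $\ad(H)$ on $\mathfrak{l}$ then have the same multiplicity. So $\mathfrak{l}$ contains all the $\g_i$, $i\neq0$. The subalgebra generated by these spaces is an ideal, so $\mathfrak{l}=\g$. Thus $\h_x$ is a non-zero ideal and $\h_x=\g$, contrary to Observation \ref{obs:fixed}.
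\end{proof}

\section{Conformal flatness in optimal index}
\label{s:flatness}

\subsection{Limit directions of the Weyl tensor}

Let $W$ be the $(3,1)$-Weyl tensor, and let $\Supp W$ be the closure of $\{y\mid W_y\neq0\}$. This set is $G$-invariant.

\begin{definition}
A \textit{limit direction} at $x$ is a non-zero $(3,1)$-tensor on $T_xM$ of the form $\lim t_jW_{y_j}$, with $y_j\to x$ and $t_j\in\R$.
\end{definition}

Limit directions exist at each point of $\Supp W$, by compactness of spheres. The stabilizer of $x$ permutes the limit directions at $x$.

\begin{lemma}
\label{lem:weyl}
Let $f$ be a conformal diffeomorphism fixing $x$. Assume that
\begin{itemize}
\item $T_xM=V_0\oplus\dots\oplus V_r$, and $T_xf$ acts on $V_i$ as $e^{-i}$ times an isometry of some Euclidean norm;
\item $V_0$ is the tangent space of a submanifold of fixed points of $f$, possibly reduced to $\{x\}$.
\end{itemize}
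Then every limit direction $w$ at $x$ satisfies $w(V_i,V_j,V_l)\subset\bigoplus_{m\geq i+j+l}V_m$.
\end{lemma}

\begin{proof}
Put $L=T_xf$, and let $|\cdot|$ be the orthogonal sum of the given norms. We work in a chart with values in $T_xM$, centered at $x$ and tangent to the identity, in which the submanifold is an open subset of $V_0$. Write $y=y_0+y'$, with $y_0\in V_0$ and $y'\in\bigoplus_{i>0}V_i$. The map $f-L$ vanishes on $V_0$ near $0$, and its differential vanishes at $0$. So $|f(y)-Ly|\leq\frac14|y'|$ for small $y$, and
\[
|f(y)_0|+|f(y)'|\leq|y_0|+(e^{-1}+\tfrac12)|y'|\leq|y_0|+|y'|.
\]
Therefore $x$ has arbitrarily small compact neighborhoods $U$ with $f(U)\subset U$.

The map $L_*$ multiplies the norm of a tensor in $V_i^*\otimes V_j^*\otimes V_l^*\otimes V_m$ by $e^{i+j+l-m}$. Split each $(3,1)$-tensor as $\tau=\tau^++\tau^-$, where $\tau^+$ collects the components with $m<i+j+l$. Then $|L_*\tau^+|\geq e|\tau^+|$ and $|L_*\tau^-|\leq|\tau^-|$, and we have to show that $w^+=0$.

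Fix $0<\delta<1$, and consider the cone $\mathcal{C}=\{\tau : |\tau^+|>\delta|\tau^-|\}$, on which $|\tau|\leq(1+\delta^{-1})|\tau^+|$. If $U$ is small enough, then for $y\in U$ and $\tau\in\mathcal{C}$, the tensor $\tau_1=(T_yf)_*\tau$ satisfies $|\tau_1-L_*\tau|\leq\frac12|\tau^+|$. Hence
\[
|\tau_1^+|\geq2|\tau^+|\qquad\text{and}\qquad\delta|\tau_1^-|\leq\tfrac32|\tau^+|,
\]
so that $\tau_1\in\mathcal{C}$. Now $W_{f(y)}=(T_yf)_*W_y$. If we had $W_y\in\mathcal{C}$ for some $y\in U$, then $|W^+|$ would at least double at each step of the forward orbit of $y$, although $W$ is bounded on $U$. So $|W^+|\leq\delta|W^-|$ on $U$, and $|w^+|\leq\delta|w^-|$. As $\delta$ is arbitrary, $w^+=0$.
\end{proof}

\subsection{Conformal actions of $\Sp(1,k)$}
\label{ss:symplectic}

We prove Theorem \ref{thm:symplectic}. Let $\g=\mathfrak{sp}(1,k)$, assume that $\min(p,q)\leq3$, and let $x$ be any special point.

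\subsubsection{Index and dimension}

By Lemma \ref{lem:stabilizer}, $\g_{-1}(x)$ has dimension $4k-4>3$, so it is not isotropic. Hence $c=2$ in \eqref{eq:weight}, and the $3$-dimensional space
\[
D:=\g_{-2}(x)
\]
is isotropic. This proves that $\min(p,q)=3$. Moreover, $D^\perp$ contains $D\oplus\g_{-1}(x)$. So $p+q-3\geq4k-1$, that is $p+q\geq4k+2$.

\subsubsection{The action on the tangent space}

If $A\in\s$, then $A_x$ is isotropic and orthogonal to $D$, by \eqref{eq:weight} and \eqref{eq:H}. So $A_x\in D\cap\p(x)=0$. Thus $S$ \textit{fixes} $x$.

Fix a non-zero $X\in\g_1$. Let $Z\in\g_{-2}$ be non-zero, and put $Y=[X,Z]$. By \eqref{eq:sl2} and Lemma \ref{lem:stabilizer}, $Y_x\in D^\perp\setminus D$, so this vector is not isotropic. By \eqref{eq:invariance},
\[
b_x(Z,[X,Y])=-b_x(Y,Y)\neq0.
\]
Hence no non-zero vector of $V_2:=D$ is orthogonal to $V_0:=\g_0(x)$. As $V_0$ is isotropic, it has dimension $3$ and $V_0\oplus V_2$ has signature $(3,3)$. So $V_1:=(V_0\oplus V_2)^\perp$ is definite.

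Let $f=e^H$. Its differential at $x$ is the identity on $V_0$ and $e^{-2}\,\mathrm{id}$ on $V_2$. So it multiplies $g_x$ by $e^{-2}$, and acts on $V_1$ as $e^{-1}$ times an isometry. Finally, $f$ fixes pointwise the orbit of $x$ under the centralizer of $H$, and this orbit has tangent space $V_0$ at $x$. The hypotheses of Lemma \ref{lem:weyl} are satisfied.

\subsubsection{Vanishing of the Weyl tensor}

Suppose that $W\neq0$. By Proposition \ref{prop:special}, we can take $x\in\Supp W$. Let $w$ be any limit direction at $x$. Since $V_i\perp V_j$ for $i+j\neq2$, Lemma \ref{lem:weyl} says that $g_x(w(V_i,V_j,V_l),V_m)=0$ whenever $i+j+l+m\geq3$. As $D=V_2$ and $D^\perp=V_1\oplus V_2$, the number $g_x(w(v_1,v_2,v_3),v_4)$ vanishes in the following two cases:
\begin{enumerate}
\item[(a)] the four vectors lie in $D^\perp$;
\item[(b)] one of them lies in $D$ and another one in $D^\perp$.
\end{enumerate}

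The element $u=e^X$ fixes $x$, so $u_*^{-1}w$ is also a limit direction. Therefore (a) and (b) remain valid for $w$ when $D$ is replaced by $D':=u_*D$. For non-zero $Z\in\g_{-2}$, we have
\[
u_*Z_x\in Z_x+[X,Z]_x+\p(x),
\]
so $u_*Z_x\notin D$ by \eqref{eq:sl2} and Lemma \ref{lem:stabilizer}. As $D'$ is isotropic, $D'\cap D^\perp=D'\cap D=0$. Hence
\[
T_xM=D\oplus E\oplus D',\qquad\text{where } E=D^\perp\cap D'^\perp.
\]

Take four vectors, each in one of these three summands. If they all lie in $E$, then (a) applies. If some but not all lie in $E$, then (b) applies, for $D$ or for $D'$. If none lies in $E$, then two of them lie in the same isotropic summand, and (b) applies again. So $w=0$, which is absurd. Thus $W=0$, and since $p+q\geq4$, Theorem \ref{thm:symplectic} is proved. \qed

\begin{remark}
For $\mathfrak{su}(1,k)$, $k\geq2$, we have $\dim\g_{-1}=2k-2$ and $\dim\g_{-2}=1$. The same proof gives $\min(p,q)\geq1$ and, in Lorentzian signature, $p+q\geq2k$ and conformal flatness. These results are in \cite{pecastaing_sl2,pecastaing}.
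\end{remark}

\section{Conformal actions of $F_4^{-20}$}
\label{s:f4}

We prove Theorem \ref{thm:exceptional}. Let $\g=\f_4^{-20}$, assume that $\min(p,q)\leq9$, let $x$ be any special point, and write $b=b_x$.

\subsection{The metric on the orbit}

\begin{lemma}
\label{lem:c4}
We have $b\neq0$, and $b(\g_i,\g_j)=0$ unless $i=j=-2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stabilizer}, $b$ does not vanish on the $15$-dimensional space $\g_{-2}\oplus\g_{-1}$. In view of \eqref{eq:weight}, it suffices to see that $b(\g_{-1},\g_{-2})=0$ and $b(\g_{-1},\g_{-1})=0$. The first equality follows from \eqref{eq:sl2}, since \eqref{eq:invariance} gives $b([X,Z],Z)=0$ for all $X\in\g_1$ and $Z\in\g_{-2}$.

Let $Y\in\g_{-1}$ be non-zero. The space $[\theta Y,\g_{-2}]$ has dimension $7$ by \eqref{eq:sl2}, and is $B$-orthogonal to $\theta Y$. So it is the hyperplane of $\g_{-1}$ orthogonal to $Y$ for $\langle\cdot,\cdot\rangle$. It is also $b$-orthogonal to $Y$, by \eqref{eq:invariance} and \eqref{eq:H}. Hence every $Y$ is an eigenvector of the symmetric endomorphism representing $b$ on $\g_{-1}$, and $b=\lambda\langle\cdot,\cdot\rangle$ on $\g_{-1}$ for some $\lambda\in\R$. Now \eqref{eq:invariance} reads
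\[
b([X,Y],Z)=-\lambda\langle Y,[X,Z]\rangle\qquad\text{for } X\in\g_1,\ Y\in\g_{-1},\ Z\in\g_{-2}.
\]
The right-hand side is invariant under the compact group $\exp(\ad\m)$. So the identity still holds if we replace $b|_{\g_0\times\g_{-2}}$ by its average under this group. This average is zero by Schur's lemma, because $\g_{-2}$ is irreducible of dimension $7$ while the irreducible summands of $\g_0$ have dimensions $1$ and $21$. Thus $\lambda=0$.
\end{proof}

Consequently, the space
\[
D:=\g_{-1}(x)\oplus\p(x)
\]
is isotropic and orthogonal to $\g(x)$, and $\dim\p(x)\leq9-8=1$. A subalgebra of codimension $1$ in a compact Lie algebra is an ideal, so $\so(7)$ has none, and $\m\subset\h_x$. As $\s$ normalizes $\h_x$, we also get $\g_1=[\m,\g_1]\subset\h_x$. Both $\m$ and $\g_1$ then lie in $[\h_x,\h_x]$, so they act on $T_xM$ by skew-symmetric maps. In particular, $b$ is $\m$-invariant. After multiplying $g$ by a non-zero constant, which does not affect the index, we may assume that $b=\langle\cdot,\cdot\rangle$ on $\g_{-2}$.

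\subsection{Lower bound on the index}

Let $\nabla$ be the Levi-Civita connection of $g$. Fix non-zero $X\in\g_1$ and $Z\in\g_{-2}$, and set
\[
Y=[X,Z]\in\g_{-1},\qquad R=[X,Y]\in\g_0,\qquad\nu=(\nabla_YY)_x.
\]
We have $R\neq0$ by \eqref{eq:sl2}. Also $R\in\m$, because $B(H,R)=B(X,[X,Z])=0$. In particular $R_x=0$.

\begin{lemma}
\label{lem:acceleration}
The vector $\nu$ is orthogonal to $\g(x)$, and $g_x(\nu,\nu)<0$.
\end{lemma}

\begin{proof}
For conformal vector fields $\xi,\eta,\zeta$ that are pairwise orthogonal at $x$, we have $\xi\cdot g(\eta,\zeta)=g([\xi,\eta],\zeta)+g(\eta,[\xi,\zeta])$ at $x$, and likewise after permuting the fields. Koszul's formula becomes
\[
2g_x(\nabla_\xi\eta,\zeta)=g_x([\xi,\eta],\zeta)+g_x([\xi,\zeta],\eta)+g_x([\eta,\zeta],\xi).
\]
As $\g_{-1}$ lies in the kernel of $b$, this gives $\nu\perp\g(x)$, and also
\begin{equation}
\label{eq:koszul}
2g_x(\nabla_YZ,Y')=\langle[Y,Y'],Z\rangle\qquad\text{for } Y'\in\g_{-1}.
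\end{equation}

Write $\mathcal{L}_Xg=2\sigma g$. The infinitesimal form of the rule for the conformal change of $\nabla$ is
\begin{equation}
\label{eq:connection}
[X,\nabla_\xi\eta]=\nabla_{[X,\xi]}\eta+\nabla_\xi[X,\eta]+\dd\sigma(\xi)\eta+\dd\sigma(\eta)\xi-g(\xi,\eta)\grad\sigma.
\end{equation}
Since $R_x=0$, we have $(\nabla_YR)_x=[Y,R]_x$, and we obtain
\[
[X,\nabla_YZ]_x\in\nu+\g(x),\qquad[X,\nabla_YY]_x=Y'_x,\quad\text{where } Y':=[Y,R]+2\,\dd\sigma(Y_x)\,Y\in\g_{-1}.
\]
Let us differentiate the function $g(\nabla_YZ,\nabla_YY)$ along $X$ at the point $x$, where both $X$ and $\sigma$ vanish. Using \eqref{eq:koszul}, we find
\[
0=g_x([X,\nabla_YZ],\nu)+g_x(\nabla_YZ,Y')=g_x(\nu,\nu)+\tfrac12\langle[Y,[Y,R]],Z\rangle.
\]

It remains to find the sign of the last term. We have $[Z,\theta Z]=aH$ with $a>0$, and $[X,\theta Z]=0$. So $[Y,\theta Z]=[X,aH]=-aX$, and $[Y,[Y,\theta Z]]=aR$. Therefore
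\[
\langle[Y,[Y,R]],Z\rangle=-B(R,[Y,[Y,\theta Z]])=a\langle R,R\rangle>0.\qedhere
\]
\end{proof}

Thus $D^\perp$ contains the positive vector $Z_x$ and the negative vector $\nu$. So $D^\perp/D$ is indefinite, and
\[
\min(p,q)\geq\dim D+1=9+\dim\p(x).
\]
This proves the first point of Theorem \ref{thm:exceptional}.

\subsection{Index $9$}

We now know that $\min(p,q)=9$, that $\h_x=\p$ and that $D=\g_{-1}(x)$. The space $D^\perp/D$ has index $1$ and at least $7$ positive directions, so it has exactly one negative direction.

Let $f=e^H$. Then $T_xf$ acts by $e^{-1}$ on $D$, and by $e^{-2}$ on the positive definite space $\g_{-2}(x)$. So it multiplies $g_x$ by $e^{-4}$, and acts by $e^{-3}$ on $T_xM/D^\perp$, which is dual to $D$. Formula \eqref{eq:connection}, applied to the conformal field $H$ instead of $X$, gives $[H,\nabla_YY]_x\in-2\nu+D$, so that $f_*\nu\in e^{-2}\nu+D$. Thus $e^2T_xf$ induces on $D^\perp/D$ a Lorentzian isometry fixing a negative vector, and such an isometry preserves a Euclidean norm.

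The eigenvalues of $T_xf$ on $D$, $D^\perp/D$ and $T_xM/D^\perp$ have the distinct moduli $e^{-1}$, $e^{-2}$ and $e^{-3}$. Grouping generalized eigenspaces by modulus, we get a splitting $T_xM=V_1\oplus V_2\oplus V_3$ as in Lemma \ref{lem:weyl}, with $V_0=0$, $V_1=\g_{-1}(x)$ and $V_2\supset\g_{-2}(x)$.

Let $K$ be the space of $v\in T_xM$ such that $w(v,\cdot,\cdot)=0$ for every limit direction $w$ at $x$. Since $2+1+1>3$, Lemma \ref{lem:weyl} gives $V_2\oplus V_3\subset K$. But $K$ is invariant under the stabilizer of $x$, so it also contains $[\g_1,\g_{-2}](x)=V_1$. Hence $K=T_xM$, which means that there is no limit direction at $x$. So $\Supp W$ contains no special point, and it is empty by Proposition \ref{prop:special}. As $p+q\geq4$, this completes the proof of Theorem \ref{thm:exceptional}. \qed

\end{document}
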